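\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\UR}{URing}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Cgl}{C\text{-}\mathrm{gl}}
\newcommand{\uc}{\mathrm{uc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Mc}{{\mathcal M}}
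\newcommand{\Sp}{{\mathcal S}p}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bKU}{{\mathbf{KU}}}
\newcommand{\bKR}{{\mathbf{KR}}}
\newcommand{\iso}{\cong}
\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\xra}{\xrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title{The localizations that produce global \texorpdfstring{$K$}{K}-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede has shown that global $K$-theory arises from $\Sigma^\infty_+B_{\gl}U(1)$ by inverting the pre-Bott classes $b_m$. We determine all sets of representation-graded classes with this property, for commutative global and for ultra-commutative ring spectra. In the ultra-commutative case the criterion consists of one numerical condition for each simple compact Lie group. We prove the same criterion for ultra-commutative Real-global ring spectra, which confirms a conjecture of Schwede. We also identify the localizations by each individual class $b_m$, answering a question of his. The main tool is a calculation of the geometric fixed points of an arbitrary global or ultra-commutative localization.
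\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By Snaith's theorem \cite{snaith79,snaith81}, inverting one homotopy class $b$ of degree 2 turns the ring spectrum $\Sigma^\infty_+\mC P^\infty$ into complex $K$-theory. Schwede \cite{S} recently lifted this result to global homotopy theory. The role of $\mC P^\infty$ is then played by an ultra-commutative model $\bP$ for the global classifying space of the circle group $T=U(1)$, and the tautological representation gives rise to a morphism of ultra-commutative ring spectra
\[ \eta\ :\ A=\Sigma^\infty_+\bP\ \longrightarrow\ \bKU \]
to global $K$-theory. Schwede constructs {\em pre-Bott classes} $b_m\in\pi^{U(m)}_{\nu_m}(A)$, graded by the tautological representations of the unitary groups. His main theorem says that $\eta$ is a localization by $\{b_m\}_{m\geq1}$, among commutative global ring spectra as well as among ultra-commutative ring spectra.

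This exhibits one set of classes whose inversion produces $\bKU$. In this paper we find all of them. To state the answer, we let $K$ be a compact Lie group with character group $K^*=\Hom(K,T)$. The geometric fixed point ring $\Phi^K_*(A)$ is isomorphic to $\mZ[K^*]\tensor\pi_*(A)$, and there is a ring homomorphism $\pi_*(A)\to\mZ$ that sends $b$ to 1. So a class $y\in\pi_V^K(A)$ determines, up to sign, an element $\chi_y\in\mZ[K^*]$. We regard $\chi_y$ as a complex valued function on $K$, the {\em geometric character} of $y$. We say that a set $\Xc$ of representation-graded classes {\em vanishes at $(K,g)$}, for $g\in K$, if
\[ \chi_{\gamma^*(x)}(g)\ =\ 0 \]
for some class $x\in\pi_V^G(A)$ in $\Xc$ and some continuous homomorphism $\gamma\colon K\to G$. We call a compact Lie group {\em simple} if it has prime order, or is a circle, or is connected with simple Lie algebra and trivial center. The following is proved as Theorem \ref{thm:main}.

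\medskip\noindent
{\bf Theorem A.}
{\em Let $\Xc$ be a set of representation-graded equivariant homotopy classes of $\Sigma^\infty_+\bP$ that are inverted by $\eta\colon\Sigma^\infty_+\bP\to\bKU$.
\begin{enumerate}[\em (i)]
\item The morphism $\eta$ is a localization by $\Xc$ of commutative global ring spectra if and only if $\Xc$ vanishes at every pair $(K,g)$ such that $g$ does not topologically generate $K$.
\item The morphism $\eta$ is a localization by $\Xc$ of ultra-commutative ring spectra if and only if $\Xc$ vanishes at $(S,1)$ for every simple compact Lie group $S$.
\end{enumerate}}
\medskip

Schwede's theorem is the case $\Xc=\{b_m\}_{m\geq1}$. Corollary \ref{cor:examples} lists some other consequences. For instance, the higher pre-Bott classes can be dispensed with: $\bKU$ is the ultra-commutative localization of $A$ by $b_1$ and the degree zero classes $\tr_{\Sigma_m\wr T}^{U(m)}(1)$, which come from the sphere spectrum. On the other hand, no finite set of classes produces $\bKU$, and neither does any set of integer-graded classes.

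Our second result describes what happens when only one pre-Bott class is inverted. We write $\Ec_m$ for the class of compact Lie groups that embed into $U(m)^k$ for some $k$, and $\Fc_m$ for the class of those that embed into $\Sigma_k\wr U(m)$ for some $k$. The symbols $L_\Fc$ and $L^{\uc}_\Fc$ denote the approximations by $\Fc$-left induced commutative and ultra-commutative ring spectra from \cite[Appendix C]{S}. We show in Theorem \ref{thm:b_m}:

\medskip\noindent
{\bf Theorem B.}
{\em For every $m\geq1$, the localization of $\Sigma^\infty_+\bP$ by $b_m$ is $L_{\Ec_m}(\bKU)$ in commutative global ring spectra, and it is $L^{\uc}_{\Fc_m}(\bKU)$ in ultra-commutative ring spectra.}
\medskip

The case $m=1$ is due to Schwede \cite[Theorems 6.2 and 6.3]{S}. For $m\geq2$, the ultra-commutative statement is left as an open question in the proof of \cite[Theorem 6.1]{S}.

Complex conjugation refines $\eta$ to a morphism to the Real-global $K$-theory spectrum $\bKR$. Schwede proves that this refinement is a localization of commutative Real-global ring spectra by a Real lift $\tilde b_1$ of $b_1$ and the classes $b_m$ for $m\geq2$. In \cite[Remark 7.7]{S} he conjectures the ultra-commutative analog, and outlines an approach that depends on a model structure and a bimonadicity theorem which are not yet available. In Theorem \ref{thm:Real} we prove a stronger statement by an argument that needs neither.

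\medskip\noindent
{\bf Theorem C.}
{\em Let $\Xc$ be a set of representation-graded equivariant homotopy classes of the Real-global spectrum $\Sigma^\infty_+\bP$ that are inverted by $\eta\colon\Sigma^\infty_+\bP\to\bKR$. Let $\Xc_0$ be the set of their restrictions to the kernels of the augmentations. Then $\eta$ is a localization by $\Xc$ of ultra-commutative Real-global ring spectra if and only if $\Xc_0$ vanishes at $(S,1)$ for every simple compact Lie group $S$. In particular, $\eta$ is such a localization by $\{\tilde b_1\}\cup\{b_m\}_{m\geq2}$, and also by $\{b_m\}_{m\geq1}$.}
\medskip

So in the ultra-commutative setting, no Real class has to be inverted at all.

To show that the conditions in these theorems are necessary, we must control localizations for which no model is known in advance. Theorem \ref{thm:fix} provides this control for all ring spectra.

\medskip\noindent
{\bf Theorem D.}
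{\em Localizations of commutative global and of ultra-commutative ring spectra by arbitrary sets $\Xc$ of representation-graded classes exist. On $K$-geometric fixed point rings, the former inverts precisely the classes $\Phi^K(\gamma^*(x))$, and the latter inverts precisely the classes $\Phi^K(\gamma^*(P^m(x)))$. Here $x\in\Xc$, $m\geq1$, and $\gamma$ runs through the continuous homomorphisms from $K$ to the group supporting the class.}
\medskip

{\bf History and related results.}
The closest earlier work is \cite{S}, and we build on it throughout. In particular, we use Schwede's calculations of the geometric fixed points of $\eta$ and of the pre-Bott classes, and we do not reprove them. The first half of Theorem D supplies the converse to his geometric fixed point criterion \cite[Theorem 1.18]{S}. The second half rests on a comparison between the two kinds of localization that is stated without proof after \cite[Definition 1.22]{S}, and that we prove here. For a fixed finite group, the relation between norms and localizations of commutative ring spectra goes back to Hill and Hopkins \cite{HH}, and the diagonal maps on geometric fixed points that we use are elementary versions of those of Hill, Hopkins and Ravenel \cite{HHR}.

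Quinn and Zhu \cite{QZ} show that the $C_2$-spectrum of Real $K$-theory is obtained from $\Sigma^\infty_+\mC P^\infty$ by inverting the norm of the non-equivariant Bott class. This is the $C_2$-equivariant precursor of the last assertion of Theorem C. Linskens, Meier and Neugebauer \cite{LMN} characterize the commutative global ring spectrum $\bKU$ by means of spectral algebraic geometry and compute its endomorphisms; we make no use of their methods.
\medskip

{\bf Conventions.}
Our terminology is that of \cite{global} and \cite{S}. Groups are compact Lie groups, subgroups are closed, and homomorphisms are continuous. A group is {\em cyclic} if it is topologically generated by one element. We write $K^\circ$, $K'$ and $K_{\ab}$ for the identity component, the closed commutator subgroup and the abelianization of $K$. A {\em set of classes} of a global spectrum $R$ is a set of elements of groups $\pi_V^G(R)$, for varying groups $G$ and orthogonal $G$-representations $V$.

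\section{Geometric fixed points of localizations}

The goal of this section is Theorem \ref{thm:fix}, which calculates the geometric fixed points of all global and ultra-commutative localizations. We construct the localizations by inverting morphisms between free algebras. A Thom isomorphism controls the geometric fixed points of these morphisms.

We let $R$ be a commutative global ring spectrum, i.e., an object of $\CAlg(\Sp_{\gl})$. A class $x\in\pi_V^G(R)$ is {\em invertible} if multiplication by $x$ is an equivalence $R_G\sm S^V\to R_G$ of $G$-spectra. A {\em global localization} of $R$ by a set of classes $\Xc$ is an initial object among the morphisms out of $R$ that invert $\Xc$. An {\em ultra-commutative localization} is defined in the same way in the $\infty$-category $\UR_{\gl}$, the localization of the category of commutative orthogonal ring spectra at the global equivalences. We use the following facts.
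\begin{enumerate}[(L1)]
\item A class $x\in\pi_V^G(R)$ is invertible if and only if $\Phi^H(x)$ is a unit of $\Phi^H_*(R)$ for all $H\leq G$. A product is invertible if and only if its factors are. Invertibility is preserved by ring morphisms, by restriction along homomorphisms, and by the power operations $P^m\colon\pi_V^G\to\pi_{V^m}^{\Sigma_m\wr G}$ of ultra-commutative ring spectra \cite[Propositions 1.6, 1.10, 1.14 and 1.21]{S}.
\item The functors $\Phi^K\colon\Sp_{\gl}\to\Sp$ are strong symmetric monoidal left adjoints, and they are jointly conservative \cite[Theorem B.6]{S}. An epimorphism $\gamma\colon K\to G$ induces a natural ring homomorphism $\gamma^*\colon\Phi^G_*(R)\to\Phi^K_*(R)$, {\em inflation}, and $\gamma^*(\Phi^G(x))=\Phi^K(\gamma^*(x))$.
\item The $\infty$-category $\UR_{\gl}$ is presentable, and the forgetful functor $u\colon\UR_{\gl}\to\CAlg(\Sp_{\gl})$ is conservative and preserves colimits. The modules over a commutative orthogonal ring spectrum $R$ model the $\infty$-category of $uR$-modules \cite[Theorems B.17 and B.25]{S}.
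\end{enumerate}

\begin{defn}[Periodic modules]
Let $\Xc$ be a set of classes of $R$. An $R$-module $M$ is {\em $\Xc$-periodic} if for every $x\in\pi_V^G(R)$ in $\Xc$, multiplication by $x$ is an equivalence of $G$-spectra $M_G\sm S^V\to M_G$. A morphism $f$ of $R$-modules is an {\em $\Xc$-equivalence} if the map of mapping spaces $\Mod_R(f,M)$ is an equivalence for every $\Xc$-periodic module $M$.
\end{defn}

Periodic modules are closed under shifts, so $\Xc$-equivalences can be detected on homotopy classes of morphisms.

\begin{construction}[Representing objects]\label{con:semifree}
For a $G$-representation $W$ and a finite based $G$-CW-complex $Y$, we write $F_{G,W}Y$ for the semifree orthogonal spectrum of \cite[Section 4.1]{global}. It is flat, and morphisms $F_{G,W}Y\to X$ correspond to based $G$-maps $Y\to X(W)$. If $W$ is faithful, then by mapping to global $\Omega$-spectra we see that $F_{G,W}Y$ represents the functor $X\mapsto[\Sigma^\infty Y,X_G\sm S^W]^G$ on the global stable homotopy category. The smash product of two semifree spectra is semifree for the product group, and so the $m$-th symmetric power is
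\begin{equation}\label{eq:sym}
 \mP^m(F_{G,W}Y)\ =\ (F_{G,W}Y)^{\sm m}/\Sigma_m\ \iso\ F_{\Sigma_m\wr G,W^m}(Y^{\sm m})\ .
\end{equation}
If $W$ is faithful and nonzero, then $W^m$ is a faithful representation of $\Sigma_m\wr G$.
\end{construction}

\begin{construction}
For a set of classes $\Xc$ of $R$ and a group $K$ we set
\[ \Xc_K\ =\ \{\Phi^K(\gamma^*(x))\ \mid\ x\in\Xc\text{ supported at }G,\ \gamma\colon K\to G\}\ \subset\ \Phi^K_*(R)\ . \]
These classes depend on orientations of fixed subspaces, but only through a sign, which will never matter. We let $\Lambda_K=\Phi^K(R)[\Xc_K^{-1}]$ be the localization of commutative ring spectra; its homotopy ring is the algebraic localization, compare \cite[Proposition 4.3.17]{ellII}. The functor
\[ \Theta_K\ :\ \Mod_R\ \longrightarrow\ \Mod_{\Lambda_K}\ ,\qquad \Theta_K(M)\ =\ \Lambda_K\sm_{\Phi^K(R)}\Phi^K(M) \]
is a strong symmetric monoidal left adjoint.
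\end{construction}

\begin{prop}\label{prop:Thom}
The functor $\Theta_K$ takes $\Xc$-equivalences to equivalences.
\end{prop}
\begin{proof}
We let $x\in\pi_V^G(R)$ be a class in $\Xc$, or the restriction of such a class to a subgroup. In either case, $\Phi^K(\gamma^*(x))$ belongs to $\Xc_K$ for all $\gamma\colon K\to G$. We choose a faithful $G$-representation $W$ and form the global classifying space and the global Thom space
\[ B\ =\ \bL(W,-)/G\qquad\text{and}\qquad B^V\ =\ \bL(W,-)_+\sm_G S^V\ . \]
The spectra $\Sigma^\infty_+B\iso F_{G,W}S^W$ and $\Sigma^\infty B^V\iso F_{G,W}S^{W\oplus V}$ represent $\pi_0^G$ and $\pi_V^G$. The universal classes $e$ and $e_V$ are given by the point $[\mathrm{Id}_W]$ and by the inclusion of the fiber over it. We let $x^\circ\colon\Sigma^\infty B^V\to R$ represent $x$, and we let
\[ \theta_x\ :\ R\sm\Sigma^\infty B^V\ \longrightarrow\ R\sm\Sigma^\infty_+B \]
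be the $R$-linear extension of the composite
\[ \Sigma^\infty B^V\ \xra{\ \Delta\ }\ \Sigma^\infty B^V\sm\Sigma^\infty_+B\ \xra{x^\circ\sm1}\ R\sm\Sigma^\infty_+B\ , \]
where $\Delta$ is the Thom diagonal. Since $\Delta_*(e_V)$ is the product of $e_V$ and $e$, the morphism $\theta_x$ represents the transformation $x\cdot-\colon\pi_0^G(M)\to\pi_V^G(M)$ on $R$-modules.

We claim that $\Theta_K(\theta_x)$ is an equivalence. Let $\Uc_K$ be a complete $K$-universe. The $K$-spectrum underlying $\Sigma^\infty B^V$ is the suspension spectrum of the Thom space of the $K$-vector bundle $\bL(W,\Uc_K)\times_GV$ over $B(\Uc_K)$. We write $Z=B(\Uc_K)^K$, and $\xi$ for the bundle of $K$-fixed vectors over $Z$. Geometric fixed points of suspension spectra are given by fixed points of spaces, compatibly with smash products. So $\Phi^K(\theta_x)$ is the classical Thom map
\[ \Phi^K(R)\sm Z^\xi\ \longrightarrow\ \Phi^K(R)\sm Z_+ \]
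associated with the cohomology class $\Phi^K(x^\circ)\colon\Sigma^\infty Z^\xi\to\Phi^K(R)$.

A point of $Z$ is the $G$-orbit of a linear isometric embedding $\varphi\colon W\to\Uc_K$ such that $k\circ\varphi=\varphi\circ\gamma(k)$ for a homomorphism $\gamma\colon K\to G$. The inclusion $S^{\gamma^*(V)}\to B^V(\Uc_K)$ of the fiber over this point represents $\gamma^*(e_V)$. So the restriction of $\Phi^K(x^\circ)$ to the corresponding fiber of $\xi$ is $\Phi^K(\gamma^*(x))$, which is a unit in $\pi_*(\Lambda_K)$. Hence $\Phi^K(x^\circ)$ is a $\Lambda_K$-Thom class over every path component of $Z$, and the claim is the Thom isomorphism theorem \cite{MR}.

Now we let $\Xi$ be a right adjoint to $\Theta_K$. By the claim, $\Mod_R(\theta_x,\Xi(N))$ is an equivalence for every $\Lambda_K$-module $N$. We apply this to all shifts of $N$, and to the restrictions of a class $x\in\Xc$ to all subgroups. It follows that multiplication by $x$ is an equivalence $\Xi(N)_G\to\Omega^V\Xi(N)_G$. So $\Xi(N)$ is $\Xc$-periodic for all $N$, and the proposition follows by adjunction.
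\end{proof}

\begin{construction}\label{con:kappa}
For $x\in\pi_V^G(R)$ we consider the functor
\[ \pi_{-V}^G(M)\ =\ \colim_U\,[S^U,M(U\oplus V)]^G_*\ \iso\ \pi_0^G(M\sm S^V)\ . \]
We choose global spectra $D$ and $D'$ that represent $\pi^G_{-V}$ and $\pi_0^G$. The transformation $x\cdot-\colon\pi^G_{-V}(M)\to\pi_0^G(M)$ on $R$-modules is then represented by a morphism
\[ \kappa_x\ :\ R\sm D'\ \longrightarrow\ R\sm D\ , \]
and this morphism is an $\{x\}$-equivalence. Moreover, a commutative $R$-algebra $E$ inverts $x$ if and only if $\Mod_R(\kappa_x,E)$ is an equivalence. Indeed, if $E$ inverts $x$, then $E$ is $\{x\}$-periodic. Conversely, if $1=x\cdot y$ for some $y\in\pi^G_{-V}(E)$, then $\Phi^H(x)$ is a unit of $\Phi^H_*(E)$ for all $H\leq G$, and (L1) applies.
\end{construction}

For a set of classes $\Xc$ of an ultra-commutative ring spectrum we write
\[ P\Xc\ =\ \{P^m(x)\mid x\in\Xc,\ m\geq1\}\ . \]

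\begin{theorem}[Geometric fixed points of localizations]\label{thm:fix}\
\begin{enumerate}[\em (i)]
\item Every commutative global ring spectrum $R$ has a global localization $R\to L$ by any set of classes $\Xc$. For every group $K$, it induces an isomorphism
\[ \Phi^K_*(R)[\Xc_K^{-1}]\ \iso\ \Phi^K_*(L)\ . \]
\item Every ultra-commutative ring spectrum $R$ has an ultra-commutative localization $R\to L'$ by any set of classes $\Xc$. The underlying morphism $uR\to uL'$ is a global localization by $P\Xc$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a set of morphisms in a presentable $\infty$-category, the local objects form a reflective subcategory. Moreover, a colimit preserving functor that inverts the given morphisms also inverts all reflection maps \cite[Propositions 5.5.4.15 and 5.5.4.20]{htt}. We use this twice.

(i) We write $\mE_R$ for the free commutative algebra functor on $R$-modules. By Construction \ref{con:kappa}, the $\Xc$-inverting commutative $R$-algebras are the local objects for the morphisms $\mE_R(\kappa_x)$ with $x\in\Xc$. So the reflection $R\to L$ of the initial object is a global localization by $\Xc$.

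The functor induced by $\Theta_K$ on commutative algebras preserves colimits. It sends $\mE_R(\kappa_x)$ to $\mE_{\Lambda_K}(\Theta_K(\kappa_x))$, which is an equivalence by Proposition \ref{prop:Thom}. Hence $\Lambda_K=\Theta_K(R)\to\Theta_K(L)$ is an equivalence. The morphism $\Phi^K(L)\to\Theta_K(L)$ is also an equivalence, because $\Xc_K$ is already invertible in $\Phi^K_*(L)$, by (L1).

(ii) We represent $R$ by a commutative orthogonal ring spectrum, and we begin with a point-set model for $\kappa_x$. We let $f\colon S^{U\oplus V}\to R(U)$ represent $x\in\pi_V^G(R)$, with $U$ faithful and nonzero. We set
\[ W=U\oplus U\oplus V\ ,\qquad D=F_{G,U\oplus V}S^U\ ,\qquad D'=F_{G,W}S^W\ , \]
and we write $t\colon S^U\to D(U\oplus V)$ for the tautological map. Then $\kappa_x$ is modeled by the morphism of $R$-modules $\kappa_f\colon R\sm D'\to R\sm D$ that corresponds to the $G$-map
\begin{equation}\label{eq:kappa_f}
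 S^W\ \iso\ S^{U\oplus V}\sm S^U\ \xra{f\sm t}\ R(U)\sm D(U\oplus V)\ \longrightarrow\ (R\sm D)(W)\ .
\end{equation}
It extends to a morphism of commutative orthogonal $R$-algebras
\[ \mP_R(\kappa_f)\ :\ R\sm\mP(D')\ \longrightarrow\ R\sm\mP(D)\ ,\]
where $\mP=\bigvee_{m\geq0}\mP^m$. The spectra $D$ and $D'$ are flat and trivial in level 0. So $\mP(D)$ and $\mP(D')$ are cofibrant in the global model structure of \cite[Theorem 5.4.3]{global}, and they model the free ultra-commutative ring spectra on $D$ and $D'$. They are flat by \eqref{eq:sym}, so smashing with them preserves global equivalences \cite[Theorem 4.3.27]{global}, and their smash products with $R$ model coproducts in $\UR_{\gl}$. Hence an object $E$ of $R\backslash\UR_{\gl}$ is local for $\mP_R(\kappa_f)$ if and only if $\Mod_R(\kappa_x,E)$ is an equivalence, i.e., if and only if $E$ inverts $x$. We choose a representative $f$ for each $x\in\Xc$. The reflection $R\to L'$ of the initial object is then an ultra-commutative localization by $\Xc$.

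As a morphism of $R$-modules, $\mP_R(\kappa_f)$ is the wedge of the identity of $R$ and of morphisms $R\sm\mP^m(D')\to R\sm\mP^m(D)$ for $m\geq1$. Under the isomorphisms \eqref{eq:sym}, the $m$-th summand corresponds to the $(\Sigma_m\wr G)$-map obtained from the $m$-th smash power of \eqref{eq:kappa_f} by multiplying the $m$ factors in $R$. So this summand is $\kappa_{f^{(m)}}$, where
\[ f^{(m)}\ :\ S^{U^m\oplus V^m}\ \iso\ (S^{U\oplus V})^{\sm m}\ \xra{f^{\sm m}}\ R(U)^{\sm m}\ \xra{\ \mu\ }\ R(U^m) \]
is the defining representative of $P^m(x)$. We conclude that $\mP_R(\kappa_f)$ is a $P\Xc$-equivalence of $uR$-modules.

Now we let $uR\to L$ be a global localization by $P\Xc$. All $L$-modules are $P\Xc$-periodic, so $L\sm_{uR}-$ inverts $P\Xc$-equivalences. The functor
\[ R\backslash\UR_{\gl}\ \longrightarrow\ L\backslash\CAlg(\Sp_{\gl})\ ,\qquad E\ \longmapsto\ L\sm_{uR}uE \]
thus inverts all the morphisms $\mP_R(\kappa_f)$, and it preserves colimits by (L3). Hence $L\to L\sm_{uR}uL'$ is an equivalence. The other morphism $uL'\to L\sm_{uR}uL'$ is a cobase change of $uR\to L$, and so it is a global localization by the image of $P\Xc$. This image is invertible by (L1), so that morphism is an equivalence, too. Thus $L$ and $uL'$ are equivalent under $uR$.
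\end{proof}

We need one more general consequence of ultra-commutativity. It is a shadow of the norm on geometric fixed points, compare \cite{HHR}.

\begin{prop}\label{prop:norm}
Let $E$ be an ultra-commutative ring spectrum, and let $H$ be a subgroup of finite index in $K$. If $\Phi^H_*(E)=0$, then $\Phi^K_*(E)=0$.
\end{prop}
\begin{proof}
Since $1=0$ in $\Phi^H_0(E)$, the unit map $S^{U^H}\to E(U)^H$ is null-homotopic for some $H$-representation $U$. For $m=[K:H]$, a choice of coset representatives provides a homomorphism $K\to\Sigma_m\wr H$ along which $U^m$ restricts to the induced representation of $U$. So $(U^m)^K$ is the diagonal copy of $U^H$. Under this identification, the unit map $S^{(U^m)^K}\to E(U^m)^K$ is the composite of the unit map $S^{U^H}\to E(U)^H$ with the based map
\[ E(U)^H\ \longrightarrow\ E(U^m)^K\ ,\qquad e\ \longmapsto\ \mu(e\sm\dots\sm e)\ . \]
So it is null-homotopic, and $1=0$ in $\Phi^K_0(E)$.
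\end{proof}

\section{Geometric characters}

From now on $A=\Sigma^\infty_+\bP$. In this section we introduce geometric characters and establish the two properties that enter into the main theorem: they recognize when $b_1$ gets inverted, and power operations create no new zeros at the pairs $(S,1)$ for simple groups $S$.

We write $b=\res^T_{\{1\}}(b_1)\in\pi_2(A)$, and $\beta\in\pi_2(\bKU)$ for its image. By Snaith's theorem, $\eta$ induces an isomorphism $\pi_*(A)[b^{-1}]\iso\mZ[\beta^{\pm1}]$. The quotient of $\pi_*(A)$ by its torsion ideal is $\mZ[b]$, see the proof of \cite[Proposition 5.21]{S}. Since $MU_*(\mC P^\infty)$ is torsion-free, homogeneous torsion classes of $\pi_*(A)$ are nilpotent by the nilpotence theorem \cite{DHS}.

A unitary $K$-representation $V$ of dimension $m$ has a pre-Bott class $b_{K,V}\in\pi_V^K(A)$, the restriction of $b_m$ along a classifying homomorphism. We use the following results of Schwede.
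\begin{enumerate}[(P1)]
\item The ring $\Phi^K_0(A)$ is the group ring $\mZ[K^*]$, and inflation from the trivial group induces an isomorphism $\mZ[K^*]\tensor\pi_*(A)\iso\Phi^K_*(A)$. The summand $\lambda\tensor\pi_*(A)$ is the stable homotopy of the component of $\bP^K$ formed by the lines on which $K$ acts through $\lambda$ \cite[Proposition 3.6 and its proof]{S}.
\item The relation $b_{K,V\oplus W}=b_{K,V}\cdot b_{K,W}$ holds, and $\Phi^K(b_{K,\mC})=1\tensor b$. If $V$ is irreducible and nontrivial, then
\[ \Phi^K(b_{K,V})\ =\ \sum_{[H,\lambda]}\big(1-\tr_H^K(\lambda)\big)\quad\text{in }\mZ[K^*]\ . \]
The sum runs over the conjugacy classes of pairs consisting of a finite index subgroup $H$ and a character $\lambda\in H^*$ with $\ind_H^K(\lambda)\iso V$, and $\tr_H^K\colon H^*\to K^*$ is the group theoretic transfer \cite[Theorems 2.14 and 3.12]{S}. In particular, $\Phi^K(b_{K,\lambda})=1-\lambda$ for $1\neq\lambda\in K^*$.
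\item The morphism $\eta$ inverts all pre-Bott classes, and $\Phi^K_*(\eta)$ is the localization by the classes $\Phi^K(b_{K,V})$ for all $V$. If $K$ is not cyclic, then one of these classes is zero, so that $\Phi^K_*(\bKU)=0$ \cite[Theorems 3.22, 4.3 and 4.5]{S}.
\item The morphism from the ultra-commutative localization of $A$ by $b_1$ to $\bKU$ is an equivalence of underlying $K$-spectra whenever $K^\circ$ is abelian \cite[Theorem 6.3]{S}.
\end{enumerate}

\begin{construction}[Geometric characters]
We let $\epsilon\colon\pi_*(A)\to\mZ$ be the composite of $\pi_*(\eta)$ with the ring homomorphism $\mZ[\beta^{\pm1}]\to\mZ$ that sends $\beta$ to 1. The {\em geometric character} of $y\in\pi_V^K(A)$ is
\[ \chi_y\ =\ (1\tensor\epsilon)(\Phi^K(y))\ \in\ \mZ[K^*]\ . \]
It is defined up to sign, and it is multiplicative in $y$. Its value at $g\in K$ is the image of $\Phi^K(y)$ under the ring homomorphism
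\[ \ev_g\ :\ \Phi^K_*(A)\ \longrightarrow\ \mC\ ,\qquad \ev_g(\lambda\tensor z)\ =\ \lambda(g)\cdot\epsilon(z)\ . \]
So a set of classes $\Xc$ vanishes at $(K,g)$, in the sense of the introduction, precisely if $0\in\ev_g(\Xc_K)$.
\end{construction}

\begin{prop}\label{prop:unit}
Let $f\colon A\to E$ be a morphism of commutative global ring spectra that inverts $b$ and the class $y\in\pi_V^K(A)$. Then $\chi_y$ maps to a unit of $\Phi^K_0(E)$.
\end{prop}
\begin{proof}
By (P1) and naturality of inflation, $\Phi^K_*(f)$ factors through the ring $\mZ[K^*]\tensor\pi_*(A)[b^{-1}]=\mZ[K^*][\beta^{\pm1}]$. In this ring, $\Phi^K(y)$ becomes the product of $\chi_y$ and a power of $\beta$.
\end{proof}

\begin{prop}\label{prop:b_1}
Let $\Xc$ be a set of classes of $A$ that is inverted by $\eta$ and that vanishes at $(T,1)$ and at $(C_p,1)$ for all primes $p$. Then every $\Xc$-inverting morphism $f\colon A\to E$ of commutative global ring spectra inverts $b_1$.
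\end{prop}
\begin{proof}
We show first that $f$ inverts $b$. By hypothesis there is a class $y\in\pi_V^T(A)$ with $\chi_y(1)=0$ that is inverted by both $\eta$ and $f$. The ring $\pi_0^T(A)$ is a Laurent polynomial ring on the tautological class $e_T$, and $\eta$ maps it isomorphically to $\pi_0^T(\bKU)$, see \cite[Remark 2.8]{S}. If $V$ were zero, we would thus have $y=\pm e_T^k$ and $\chi_y(1)=\pm1$. So $V\neq0$. The class $\res^T_{\{1\}}(y)$ therefore has positive degree, and it maps to a unit of $\mZ[\beta^{\pm1}]$. It is thus the sum of $\pm b^j$, with $j\geq1$, and a torsion class. The latter is nilpotent, so $f$ inverts $b$.

Next we let $S$ be $T$ or $C_p$, with a faithful character $\xi$. Every element of $\mZ[S^*]$ that vanishes at $1\in S$ is a multiple of $1-\xi$. By the hypothesis and Proposition \ref{prop:unit}, one such element maps to a unit of $\Phi^S_0(E)$. Hence so does $1-\xi$.

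By (L1) we must show that $\Phi^H(b_1)$ becomes a unit for all $H\leq T$. The above settles the cases $H=\{1\}$ and $H=T$. If $H$ has finite order $n>1$ and $\lambda\colon H\to T$ is the inclusion, we choose a prime factor $p$ of $n$. Then $\Phi^H(b_1)=1-\lambda$ divides $1-\lambda^{n/p}$. The latter is the inflation of $1-\xi$ along an epimorphism $H\to C_p$, and so it becomes a unit.
\end{proof}

\begin{prop}\label{prop:powers}
Let $\Xc$ be a set of classes of $A$ that is inverted by $\eta$, and let $S$ be a simple group. If $P\Xc$ vanishes at $(S,1)$, then so does $\Xc$.
\end{prop}
\begin{proof}
We let $x\in\pi_V^G(A)$ belong to $\Xc$, and we let $\gamma\colon S\to\Sigma_m\wr G$ be such that the geometric character of $\gamma^*(P^m(x))$ is zero at 1. If $S$ is connected, then $\gamma=(\gamma_1,\dots,\gamma_m)$ has image in $G^m$. So $\gamma^*(P^m(x))$ is the product of the classes $\gamma_i^*(x)$, and the geometric character of one of them is zero at 1.

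Now we suppose that $S=C_p$. Conjugating $\gamma$ changes the geometric character at most by a sign. The permutation underlying the image of a generator consists of $p$-cycles and fixed points. An element of order $p$ in $\Sigma_p\wr G$ that covers a $p$-cycle is conjugate into $\Sigma_p$: conjugation by $G^p$ makes all but one of its $G$-coordinates trivial, and the order forces the last one to be trivial as well. So we may assume that $\gamma$ takes values in a block subgroup $(\Sigma_p\wr G)^k\times G^l$, and that its first $k$ components are the standard embedding $C_p\to\Sigma_p\to\Sigma_p\wr G$. Power operations restrict to products on block subgroups \cite[(2.15)]{S}. So $\gamma^*(P^m(x))$ is a product of $l$ restrictions of $x$ along homomorphisms $C_p\to G$, and of $k$ copies of
\[ z\ =\ \res^{\Sigma_p}_{C_p}(P^p(\res^G_{\{1\}}(x)))\ . \]
It remains to see that $\chi_z(1)\neq0$.

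Let $f\colon S^{U\oplus V}\to S^U\sm\bP(U)_+$ represent $\res^G_{\{1\}}(x)$. We identify $(U^p)^{C_p}$ with $U$ and $(V^p)^{C_p}$ with $V$ by the diagonals. Then $\Phi^{C_p}(z)$ is represented by $(S^U\sm d_+)\circ f$, where
\[ d\ :\ \bP(U)\ \longrightarrow\ \bP(U^p)^{C_p}\ ,\qquad d(\ell)\ =\ \mu(\ell,\dots,\ell)\ . \]
The space $\bP(U)$ is connected and $d$ preserves the unit, so $d$ takes values in the component of the trivial character. By (P1), the function $\chi_z$ is constant. Since $\eta$ inverts $z$, Proposition \ref{prop:unit} shows that this constant maps to a unit of $\Phi^{C_p}_0(\bKU)=\mZ[\zeta_p,1/p]$. So it is not zero.
\end{proof}

\section{The presentations of global \texorpdfstring{$K$}{K}-theory}

In this section we prove the main result, Theorem \ref{thm:main}, and illustrate it by examples. We start by recording when a localization of $A$ has the same $K$-geometric fixed points as $\bKU$.

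\begin{prop}\label{prop:compare}
Let $A\to L$ be the global or the ultra-commutative localization by a set of classes that is inverted by $\eta$, and let $h\colon L\to\bKU$ be the induced morphism. Then $\Phi^K_*(h)$ is an isomorphism if and only if $\Phi^K(b_{K,V})$ maps to a unit of $\Phi^K_*(L)$ for every unitary $K$-representation $V$. This holds in each of the following cases:
\begin{enumerate}[\em (a)]
\item $\Phi^K_*(L)=0$;
\item $L$ inverts $b_1$, and $K$ is abelian;
\item $L$ is an ultra-commutative localization that inverts $b_1$, and $K^\circ$ is abelian.
\end{enumerate}
Moreover, if $L$ inverts $b_1$ and $K_{\ab}$ is not cyclic, then $\Phi^K_*(L)=0$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:fix}, the ring $\Phi^K_*(L)$ is a localization of $\Phi^K_*(A)$ by elements that become invertible in $\Phi^K_*(\bKU)$. So the criterion follows from (P3). Case (a) is clear. In case (b), every $b_{K,V}$ is a product of restrictions of $b_1$. In case (c), the morphism $A\to L$ factors through the ultra-commutative localization by $b_1$, where all $b_{K,V}$ are invertible by (P4). For the last claim we note that $\Phi^{K_{\ab}}_*(L)=0$ by (b) and (P3), and we inflate to $K$.
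\end{proof}

\begin{theorem}\label{thm:main}
Let $\Xc$ be a set of classes of $A$ that is inverted by $\eta\colon A\to\bKU$.
\begin{enumerate}[\em (i)]
\item The morphism $\eta$ is a global localization by $\Xc$ if and only if $\Xc$ vanishes at every pair $(K,g)$ such that $g$ does not topologically generate $K$.
\item The morphism $\eta$ is an ultra-commutative localization by $\Xc$ if and only if $\Xc$ vanishes at $(S,1)$ for every simple group $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We let $A\to L$ be the global localization by $\Xc$, with induced morphism $h\colon L\to\bKU$.

Suppose that $g$ does not topologically generate $K$, and that $\Xc$ does not vanish at $(K,g)$. By Theorem \ref{thm:fix} (i), the homomorphism $\ev_g$ extends to a ring homomorphism $\Phi^K_*(L)\to\mC$. There is a unitary $K$-representation $V$ with $\ev_g(\Phi^K(b_{K,V}))=0$. If $K$ is not cyclic, this is part of (P3); if $K$ is cyclic, we take for $V$ a nontrivial character that is trivial on $g$. So $\Phi^K(b_{K,V})$ is not a unit of $\Phi^K_*(L)$, and $h$ is not an equivalence.

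Conversely, we suppose that the vanishing condition holds. Then $L$ inverts $b_1$ by Proposition \ref{prop:b_1}. By Proposition \ref{prop:compare} and (L2), it suffices to show that $\Phi^K_*(L)=0$ for every nonabelian group $K$ with cyclic abelianization. We choose an isomorphism $K_{\ab}\iso T^r\times C_n$, where $C_n\leq T$, so that
\[ \mZ[K^*]\ =\ \mZ[t_1^{\pm1},\dots,t_r^{\pm1},\xi]/(\xi^n-1)\ . \]
We choose $g\in K$ such that $t_1(g),\dots,t_r(g)$ are algebraically independent over $\mQ$, and $\xi(g)$ is a primitive $n$-th root of unity. The kernel of evaluation at $g$ on $\mZ[K^*]$ is then generated by the $n$-th cyclotomic polynomial in $\xi$. It is annihilated by the product of the elements $1-\xi^d$ over the divisors $d<n$ of $n$. These elements become units in $\Phi^K_0(L)$, because $L$ inverts $b_1$. So the kernel maps to zero in $\Phi^K_0(L)$.

Since $K$ is nonabelian, $g$ does not topologically generate it. So the kernel contains $\chi_{\gamma^*(x)}$ for some $x\in\Xc$ and some $\gamma$. By Proposition \ref{prop:unit}, this element maps to a unit. Hence $\Phi^K_*(L)=0$.

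(ii) If $\eta$ is an ultra-commutative localization by $\Xc$, then it is a global localization by $P\Xc$, by Theorem \ref{thm:fix} (ii). So $P\Xc$ vanishes at $(S,1)$ by part (i), and $\Xc$ vanishes at $(S,1)$ by Proposition \ref{prop:powers}.

For the converse we let $A\to L$ be the ultra-commutative localization by $\Xc$. It inverts $b_1$ by Proposition \ref{prop:b_1}. By Proposition \ref{prop:compare} it suffices to show that $\Phi^K_*(L)=0$ whenever $K^\circ$ is nonabelian. The quotient of $K^\circ$ by its center is then a non-empty product of nonabelian connected simple groups, and we let $S$ be one of the factors. Since $S^*$ is trivial, geometric characters on $S$ are constant. So by hypothesis, $\chi_{\gamma^*(x)}=0$ for some $x\in\Xc$ and some homomorphism $\gamma$ out of $S$. Proposition \ref{prop:unit} yields $\Phi^S_*(L)=0$. Then $\Phi^{K^\circ}_*(L)=0$ by inflation, and $\Phi^K_*(L)=0$ by Proposition \ref{prop:norm}.
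\end{proof}

We write $\tau_m=\tr_{\Sigma_m\wr T}^{U(m)}(1)\in\pi_0^{U(m)}(A)$ for the transfer of the unit from the normalizer of the diagonal torus.

\begin{cor}\label{cor:examples}\
\begin{enumerate}[\em (i)]
\item The morphism $\eta$ is an ultra-commutative localization by a set of pre-Bott classes $\{b_{G_i,V_i}\}_{i\in I}$ if and only if every simple group acts nontrivially on some $V_i$ through some homomorphism to $G_i$.
\item The morphism $\eta$ is an ultra-commutative localization by $\{b_1\}\cup\{\tau_m\}_{m\geq2}$.
\item If $\Xc$ is finite, or consists of integer-graded classes, then $\eta$ is neither a global nor an ultra-commutative localization by $\Xc$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) By (P2), the geometric character of $b_{S,V}$ is zero at 1 if and only if $V$ has a nontrivial irreducible summand.

(ii) The class $\tau_m$ restricts to 1 on the maximal torus, by \cite[IV Corollary 6.7]{lms}. So it maps to 1 in the representation ring $\pi_0^{U(m)}(\bKU)$. The class $b_1$ provides the vanishing at $(T,1)$ and $(C_p,1)$. A nonabelian simple group $S$ has an irreducible representation $\gamma\colon S\to U(m)$ with $m\geq2$. The class $\Phi^S(\gamma^*(\tau_m))$ is the Euler characteristic of the $S$-fixed points of $U(m)/(\Sigma_m\wr T)$. This manifold is the space of unordered decompositions of $\mC^m$ into orthogonal lines. Since $S$ is connected and fixes no line, it has no fixed point, and so $\Phi^S(\gamma^*(\tau_m))=0$.

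(iii) We may assume that $\eta$ inverts $\Xc$. By Theorem \ref{thm:main}, it is enough to find a simple group $S$ such that $\Xc$ does not vanish at $(S,1)$. If $\Xc$ is finite, we take a nonabelian simple group whose dimension exceeds that of all supporting groups. Then all the homomorphisms $\gamma$ are trivial, and $\chi_{\gamma^*(x)}=\epsilon(\res^G_{\{1\}}(x))=\pm1$.

If $\Xc$ is integer-graded, we take $S=C_2$, and we let $y\in\pi_n^{C_2}(A)$ be inverted by $\eta$. By \cite[Proposition 5.21 and its proof]{S}, the class $y$ agrees modulo torsion with $(w+a\cdot\tr_{\{1\}}^{C_2}(1))\cdot b_{C_2,\mC}^j$, for some $w\in\mZ[C_2^*]$ and $a\in\mZ$. Restriction to the trivial group shows that $w(1)+2a=\pm1$. So $\chi_y(1)=w(1)$ is odd.
\end{proof}

\begin{eg}
The set in Corollary \ref{cor:examples} (ii) does not present $\bKU$ as a global localization, because it does not vanish at $(\Sigma_3,(12))$. Indeed, the restrictions of $b_1$ to $\Sigma_3$ have geometric characters $1$ and $1-\mathrm{sgn}$. For any homomorphism $\Sigma_3\to U(m)$, the image of $A_3$ lies in a maximal torus, so the $A_3$-fixed points of $U(m)/(\Sigma_m\wr T)$ have Euler characteristic 1. The $\Sigma_3$-fixed points thus have odd Euler characteristic.
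\end{eg}

\section{Localization by \texorpdfstring{$b_m$}{bm}}

In this section we identify both localizations of $A$ by a single class $b_m$. The representations provided by (P3) come without a bound on their dimension, and we now need such a bound. The next proposition shows that the smallest conceivable dimension always suffices. Its use of the permutation representation is borrowed from the proof of Taketa's theorem, compare \cite[Chapter 5]{isaacs}.

\begin{prop}\label{prop:minimal}
Let $K$ be a nonabelian group with cyclic abelianization. Let $n$ be the smallest dimension greater than $1$ of an irreducible unitary $K$-representation. Then there is an irreducible $K$-representation $V$ of dimension $n$ such that $\Phi^K(b_{K,V})=0$.
\end{prop}
\begin{proof}
We let $W$ be irreducible of dimension $n$. If $W$ is not induced from a character of a finite index subgroup, then $V=W$ works, by (P2). So we assume that $W$ is induced from a character of a subgroup $H$ of index $n$. We let $g\in K$ map to a topological generator of $K_{\ab}$.

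Let $J$ be any subgroup of index $n$. The permutation representation $\mC[K/J]$ has a trivial summand, so all its irreducible summands have dimension less than $n$, and hence dimension 1. Thus $K'$ acts trivially on $K/J$, so $K'\leq J$. The subgroup of $K_{\ab}$ topologically generated by $g^n$ has index at most $n$, and it is contained in $J/K'$. So it equals $J/K'$. Hence $H$ is the only subgroup of index $n$, it is normal, $H/K'$ is topologically generated by $g^n$, and $1,g,\dots,g^{n-1}$ represent the cosets of $H$.

Since $H$ is normal, the restriction of $W$ to $H$ is a sum of characters. So $W$ factors through $K/H'$, and this group is nonabelian. On the other hand, $K/H'$ is generated by $g$ and $H_{\ab}$. So $g^n$ cannot topologically generate $H_{\ab}$. We can thus choose a nontrivial character $\lambda\in H^*$ with $\lambda(g^n)=1$, and we set $V=\ind_H^K(\lambda)$.

If $V$ had a 1-dimensional summand, then $\lambda$ would extend to a character of $K$, by Frobenius reciprocity. Then $\lambda$ would be trivial on $K'$ and on $g^n$, and hence on $H$, a contradiction. So $V$ is irreducible, by the minimality of $n$. Every pair that induces $V$ consists of the group $H$ and a character occurring in $\res^K_H(V)$, and so it is conjugate to $(H,\lambda)$. By (P2),
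\[ \Phi^K(b_{K,V})\ =\ 1-\tr_H^K(\lambda)\ . \]
Calculating the transfer with the coset representatives $1,g,\dots,g^{n-1}$ gives
\[ \tr_H^K(\lambda)(g)\ =\ \lambda(g^n)\ =\ 1\ .\]
Since $g$ topologically generates $K_{\ab}$, the character $\tr_H^K(\lambda)$ is trivial.
\end{proof}

We recall what we need about left induced spectra from \cite[Appendix C]{S}. Let $\Fc$ be a non-empty class of groups that is closed under isomorphisms, subgroups and finite products. Every group $K$ has an initial homomorphism $K\to K_\Fc$ to a group in $\Fc$, and this homomorphism is surjective. A global spectrum $X$ is $\Fc$-left induced if and only if the inflation $\Phi^{K_\Fc}_*(X)\to\Phi^K_*(X)$ is bijective for all $K$ \cite[Propositions C.4 and C.5]{S}. Among the morphisms to $\bKU$ from $\Fc$-left induced commutative global ring spectra there is a terminal one, $L_\Fc(\bKU)\to\bKU$. It is characterized by being an equivalence on the geometric fixed points for all groups in $\Fc$. If $\Fc$ is also closed under wreath products with symmetric groups, the same holds for ultra-commutative ring spectra, and this defines $L^{\uc}_\Fc(\bKU)$, see \cite[Theorems C.2, C.6 and C.10]{S}.

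The classes $\Ec_m$ and $\Fc_m$ from the introduction are closed under subgroups and finite products, and $\Fc_m$ is closed under wreath products. Both contain $T$, so $A$ is left induced from both. Hence $\eta$ lifts uniquely to the two approximations.

\begin{theorem}[Localization by $b_m$]\label{thm:b_m}
Let $m\geq1$.
\begin{enumerate}[\em (i)]
\item The lift $A\to L_{\Ec_m}(\bKU)$ of $\eta$ is a global localization by $b_m$.
\item The lift $A\to L^{\uc}_{\Fc_m}(\bKU)$ of $\eta$ is an ultra-commutative localization by $b_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
We let $L$ and $L'$ be the global and the ultra-commutative localization of $A$ by $b_m$. By Theorem \ref{thm:fix}, each is a global localization by a set $\Yc$ supported at groups in the relevant class $\Fc$, namely $\Ec_m$ for $L$, and $\Fc_m$ for $L'$. Every homomorphism from $K$ to one of these groups factors through $K_\Fc$. So the inflation isomorphism $\Phi^{K_\Fc}_*(A)\iso\Phi^K_*(A)$ maps $\Yc_{K_\Fc}$ onto $\Yc_K$. Theorem \ref{thm:fix} (i) then shows that $L$ is $\Ec_m$-left induced and $L'$ is $\Fc_m$-left induced. It remains to compare their geometric fixed points with those of $\bKU$ for the groups in these classes. By multiplicativity, $L$ and $L'$ invert $b_{K,V}$ whenever $\dim(V)\leq m$; in particular, they invert $b_1$.

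(i) By Proposition \ref{prop:compare}, it suffices to show that $\Phi^K_*(L)=0$ for all nonabelian $K\in\Ec_m$, and we may assume that $K_{\ab}$ is cyclic. The group $K$ embeds into $U(m)^k$ but not into a torus. So it has an irreducible representation of dimension between 2 and $m$. Proposition \ref{prop:minimal} provides a representation $V$ with $\dim(V)\leq m$ and $\Phi^K(b_{K,V})=0$. Hence $\Phi^K_*(L)=0$.

(ii) By Proposition \ref{prop:compare}, it suffices to show that $\Phi^K_*(L')=0$ for all $K\in\Fc_m$ such that $K^\circ$ is nonabelian. The group $K^\circ$ lies in $\Ec_m$, so $\Phi^{K^\circ}_*(L)=0$ by the previous paragraph. There is a ring morphism $L\to uL'$, so also $\Phi^{K^\circ}_*(L')=0$. Proposition \ref{prop:norm} completes the proof.
\end{proof}

\section{Real-global \texorpdfstring{$K$}{K}-theory as an ultra-commutative localization}

In this section we prove Theorem C. The idea is that an ultra-commutative Real-global $A$-algebra in which $b$ is invertible is complete in the direction of the Galois group. Mapping spaces into complete objects are homotopy fixed points of mapping spaces in $\UR_{\gl}$, and this reduces the problem to Theorem \ref{thm:main}.

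We use the setting of \cite[Section 7]{S}, with $C=\Gal(\mC/\mR)$. An {\em augmented group} is a homomorphism $\alpha\colon G\to C$; we write $G_0$ for its kernel. An orthogonal $C$-spectrum $X$ restricts to an orthogonal $G$-spectrum $X_\alpha$, and a morphism is a {\em $C$-global equivalence} if all these restrictions are equivalences of genuine $G$-spectra. We write $\Mc$ for the category of commutative orthogonal ring spectra. The $\infty$-category $\UR_{\Cgl}$ of ultra-commutative Real-global ring spectra is the localization of $\Fun(BC,\Mc)$ at the $C$-global equivalences, formed in a larger universe if necessary. Classes are now elements of the groups $\pi_V^G(X_\alpha)$, and localizations are defined by the same universal property as before. Complex conjugation turns $\eta$ into a morphism $\eta\colon A\to\bKR$ in $\UR_{\Cgl}$.

\begin{defn}
Let $\alpha\colon G\to C$ be an augmented group. A $G$-spectrum $Y$ is {\em complete} if the morphism $Y\to F(\alpha^*(EC)_+,Y)$ is an equivalence. An object $E$ of $\UR_{\Cgl}$ is {\em complete} if $E_\alpha$ is complete for all $\alpha$.
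\end{defn}

The space $\alpha^*(EC)$ is a universal $G$-space for the family of subgroups of $G_0$. So a morphism between complete $G$-spectra is an equivalence as soon as it is an equivalence of $G_0$-spectra. We call a morphism in $\Fun(BC,\Mc)$ an {\em underlying equivalence} if it is a global equivalence after forgetting the $C$-action. Every $C$-global equivalence has this property, so we obtain a functor
\[ v\ :\ \UR_{\Cgl}\ \longrightarrow\ \Fun(BC,\UR_{\gl})\ . \]

\begin{prop}\label{prop:complete}
The functor $v$ has a fully faithful right adjoint whose essential image consists of the complete objects.
\end{prop}
\begin{proof}
The global model structure on $\Mc$ is cofibrantly generated \cite[Theorem 5.4.3]{global}, so it has a functorial fibrant replacement $R\to R^f$. Its fibrant objects are the positive global $\Omega$-spectra: the map $X(V)^H\to(\Omega^WX(W\oplus V))^H$ is a weak equivalence for all groups $H$ and all $H$-representations $V$ and $W$ with $V$ faithful and nonzero. If $C$ acts on $R$, it acts on $R^f$ by functoriality. We define
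\[ Q(R)\ =\ \map_*(EC_+,R^f)\ , \]
the levelwise mapping space, with pointwise multiplication and conjugation action. The natural morphism $q_R\colon R\to R^f\to Q(R)$ is an underlying equivalence, because $EC$ is contractible.

We claim that $Q(R)$ is complete. We set $X=R^f$, we fix $\alpha\colon G\to C$, and we choose an equivalence $j\colon X_\alpha\to Y$ to an orthogonal $G$-$\Omega$-spectrum. Let $V$ be a faithful nonzero $G$-representation, and let $H\leq G_0$. Then $H$ acts on $X(V)$ only through $V$. By the respective $\Omega$-spectrum properties, $X(V)^H$ and $Y(V)^H$ model the infinite loop spaces of the $H$-fixed points of $X_\alpha\sm S^V$ and $Y\sm S^V$. So $j(V)^H$ is a weak equivalence. All cells of the $G$-CW-complex $\alpha^*(EC)$ have orbit type $G/G_0$, so $\map_*(\alpha^*(EC)_+,j(V))$ is a $G$-weak equivalence. Since the representations $V$ in question are cofinal, the morphism
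\[ Q(R)_\alpha\ =\ \map_*(\alpha^*(EC)_+,X_\alpha)\ \longrightarrow\ \map_*(\alpha^*(EC)_+,Y) \]
is an equivalence of $G$-spectra. Its target models $F(\alpha^*(EC)_+,Y)$, which is complete. This proves the claim.

Underlying equivalences between complete objects are $C$-global equivalences. So $Q$ takes underlying equivalences to $C$-global equivalences, and $q_R$ is a $C$-global equivalence if $R$ is complete. In particular, $Q$ and $q$ descend to $\UR_{\Cgl}$, and both $Q(q_R)$ and $q_{Q(R)}$ are equivalences. By \cite[Propositions 5.2.7.4 and 5.2.7.12]{htt}, the functor $Q$ is left adjoint to the inclusion of the complete objects, and it is a localization at the morphisms that it inverts.

The underlying equivalences are inverted by $Q$, and they include all the morphisms $q_R$. So the $\infty$-category of complete objects is the localization of $\Fun(BC,\Mc)$ at the underlying equivalences. Localization of a model category commutes with passage to diagram categories \cite[Theorem 7.9.8]{cisinski}, so this localization is $\Fun(BC,\UR_{\gl})$. Under this identification, $Q$ becomes $v$.
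\end{proof}

The next proof follows the pattern of the nilpotence arguments in \cite{QZ} and \cite[Theorem 7.6]{S}.

\begin{prop}\label{prop:b_complete}
Let $f\colon A\to E$ be a morphism in $\UR_{\Cgl}$ that inverts the non-equivariant class $b\in\pi_2(A)$. Then $E$ is complete.
\end{prop}
\begin{proof}
Let $R$ be a commutative orthogonal ring spectrum with involution $\psi$. For an inner product space $U$, we let $C$ act on $U\oplus U$ by interchanging the summands, and diagonally on $R(U\oplus U)$. The spaces $(\Phi R)(U)=R(U\oplus U)^C$ form an orthogonal ring spectrum, whose unit maps use the diagonal homeomorphisms $S^U\iso(S^{U\oplus U})^C$. Multiples of the regular representation are cofinal, so $\pi_*(\Phi R)\iso\Phi^C_*(R)$. Since $R$ is commutative, the maps
\[ R(U)\ \longrightarrow\ R(U\oplus U)^C\ ,\qquad r\ \longmapsto\ \mu(r\sm\psi(r)) \]
are well-defined and form a morphism of orthogonal ring spectra. We obtain a natural homomorphism of graded rings $N\colon\pi_*(R)\to\pi_*(\Phi R)$. Source and target invert $C$-global equivalences, so $N$ is natural on $\UR_{\Cgl}$.

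For $R=A$, the above map is the smash product of $S^U$ with a unit preserving map $\bP(U)\to\bP(U\oplus U)^C$, with disjoint basepoints added. For $U\neq0$ its source is an infinite complex projective space, and its target is an infinite real projective space. So this map is homotopic to the constant map at the unit. Hence $N(b)$ lies in the image of $\pi_2(\mS)$, and so it is nilpotent. By naturality, $N(f_*(b))$ is nilpotent. It is also a unit, and thus $\Phi^C_*(E)=0$.

Now we let $\alpha\colon G\to C$ be an augmented group. The fiber $M$ of the morphism $E_\alpha\to F(\alpha^*(EC)_+,E_\alpha)$ is an $E_\alpha$-module whose restriction to $G_0$ is trivial. If $H\leq G$ is not contained in $G_0$, then inflation along $\alpha|_H$ is a ring homomorphism $\Phi^C_*(E)\to\Phi^H_*(E_\alpha)$. So $\Phi^H_*(E_\alpha)=0$, and hence $\Phi^H_*(M)=0$. Thus all geometric fixed points of $M$ vanish, and $M$ is trivial.
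\end{proof}

For a set of classes $\Xc$ of the Real-global spectrum $A$, we write $\Xc_0$ for the set of restrictions $\res^G_{G_0}(x)$ with $x\in\Xc$. These are classes of the underlying global spectrum.

\begin{theorem}\label{thm:Real}
Let $\Xc$ be a set of classes of the Real-global spectrum $A$ that is inverted by $\eta\colon A\to\bKR$. Then $\eta$ is a localization by $\Xc$ in $\UR_{\Cgl}$ if and only if $\Xc_0$ vanishes at $(S,1)$ for every simple group $S$.
\end{theorem}
\begin{proof}
We suppose that the vanishing condition holds, and we let $f\colon A\to E$ be an $\Xc$-inverting morphism in $\UR_{\Cgl}$. The underlying morphism in $\UR_{\gl}$ inverts $\Xc_0$. By Theorem \ref{thm:main} (ii), the fiber over $f$ of the map
\begin{equation}\label{eq:underlying}
 \eta^*\ :\ \UR_{\gl}(\bKU,E)\ \longrightarrow\ \UR_{\gl}(A,E)
\end{equation}
is contractible. In particular, $f$ inverts $b$, and so $E$ is complete by Proposition \ref{prop:b_complete}. Mapping spaces in $\Fun(BC,\UR_{\gl})$ are the homotopy fixed points of the underlying mapping spaces. So by Proposition \ref{prop:complete}, the map
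\[ \eta^*\ :\ \UR_{\Cgl}(\bKR,E)\ \longrightarrow\ \UR_{\Cgl}(A,E) \]
is obtained from \eqref{eq:underlying} by taking $C$-homotopy fixed points. Its fiber over $f$ is thus the homotopy fixed point space of a contractible space, and hence contractible. This is the required universal property.

Conversely, we suppose that $\eta$ is a localization by $\Xc$ in $\UR_{\Cgl}$. We write $\psi$ for the involution of $A$, and we set $\Yc=\Xc_0\cup\psi_*(\Xc_0)$. Since $\eta$ is $C$-equivariant, it inverts $\Yc$. We let $j\colon A\to L$ be the localization by $\Yc$ in $\UR_{\gl}$. The forgetful functor $\UR_{\Cgl}\to\UR_{\gl}$ has a right adjoint, namely coinduction to $\Fun(BC,\UR_{\gl})$ followed by the right adjoint of Proposition \ref{prop:complete}. So $j$ is adjoint to a morphism $f\colon A\to E$ with complete target, whose underlying morphism is $(j,j\psi)\colon A\to L\times L$.

For $x\in\pi_V^G(A_\alpha)$ in $\Xc$, multiplication by $x$ is a morphism $E_\alpha\sm S^V\to E_\alpha$ between complete $G$-spectra. It is an equivalence of $G_0$-spectra by the choice of $\Yc$, and hence an equivalence. So $f$ inverts $\Xc$ and factors through $\bKR$. Then $j$ factors through $\bKU$, so it inverts all pre-Bott classes. By Proposition \ref{prop:compare}, the morphism $L\to\bKU$ is an equivalence. So $\Yc$ vanishes at $(S,1)$ for every simple group $S$, by Theorem \ref{thm:main} (ii).

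It remains to remove the conjugates. The involution $\psi$ comes from an automorphism of $\bP$, so it permutes the basis $S^*=\pi_0(\bP^S)$ of $\Phi^S_0(A)$. It commutes with inflation, and it sends $b$ to $\pm b$ modulo torsion. Hence $\chi_{\psi_*(y)}(1)=\pm\chi_y(1)$ for all $y\in\pi_V^S(A)$. So already $\Xc_0$ vanishes at $(S,1)$.
\end{proof}

\begin{cor}
The morphism $\eta\colon\Sigma^\infty_+\bP\to\bKR$ is a localization in $\UR_{\Cgl}$ by the set $\{\tilde b_1\}\cup\{b_m\}_{m\geq2}$, and also by the set $\{b_m\}_{m\geq1}$, supported at the trivially augmented unitary groups.
\end{cor}
\begin{proof}
The morphism $\eta$ inverts both sets, and $\tilde b_1$ restricts to $b_1$ on the kernel of the augmentation, by \cite[Proposition 7.5 and Theorem 7.6]{S}. So in both cases $\Xc_0=\{b_m\}_{m\geq1}$. Every simple group $S$ has a nontrivial irreducible unitary representation, so this set vanishes at $(S,1)$ by (P2).
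\end{proof}

\end{document}
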